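# For Symmetric Teams, Taking Turns Shows that Local Optima are Nash Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Emmons et al. (2022) proved that in a common-payoff game, a strategy profile that is *locally* optimal among symmetric profiles is a *global* Nash equilibrium. Existing proofs move many players at once and compute the first-order effect on the payoff. We give a proof that skips this computation. The players who gain from a deviation take turns moving a little toward it, each turn raises the payoff, and the last turn restores symmetry. The proof covers the theorem at full strength and uses no derivatives, expansions, or group orbits. It also applies when symmetries rename actions, and to payoffs for which the first-order argument fails.

## 1 Introduction

We study games in which all players receive the same payoff and interchangeable players must use the same strategy, as happens when agents share the parameters of one policy. Local search over such strategies can only be expected to find a local optimum. The main theorem of Emmons et al. (2022) says that, nonetheless, no single player can improve on such an optimum by any deviation, however large.

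The obstacle to a proof is that a deviation by one player breaks symmetry. To keep symmetry, several players must deviate, and their deviations interact. This note asks whether we need to account for that interaction. Informally, our answer is that *if the players take small steps one at a time, then every step is a profitable unilateral deviation, and there is nothing to add up*. Section 2 shows the idea in an example, Section 3 fixes definitions, and Section 4 gives the complete proof. Section 5 compares it with the shortest alternative we know.

Earlier proofs treat the interaction as a higher-order effect. Emmons et al. perturb all players in an orbit, expand the payoff by the number of players who actually deviate, and take a limit of ratios of binomial probabilities. They point to Piccione and Rubinstein (1997) and Taylor (2016) for related single-agent results. Later work differentiates instead. Tewolde et al. (2023) characterize equilibria under imperfect recall as Karush–Kuhn–Tucker (KKT) points. Tewolde et al. (2025) obtain symmetric equilibria of team games from KKT points, allowing symmetries that rename actions. For two players, a short chain-rule argument appears in Kundu et al. (2026, proof of Proposition 12).

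Our ingredients have precedents. The perturbed profile is essentially that of Emmons et al. The observation that shifting probability toward profitable deviations preserves symmetry goes back to Nash (1951). A sequence of profitable unilateral moves is an *improvement path* in the sense of Monderer and Shapley (1996). Closest in technique is Milchtaich (2016), who defines stability in symmetric games by letting players switch strategies one by one and summing the movers' payoff changes. Our contribution is to prove the theorem by making every such switch profitable. We know of no earlier proof that does so.

## 2 A Motivating Example

In the taxi game of Emmons et al., two taxis each choose a trip, $H$ or $W$. The common payoff is:

| | $H$ | $W$ |
|---|---|---|
| $H$ | 1 | 2 |
| $W$ | 2 | 1 |

Suppose both play $H$. Either taxi gains by switching to $W$. If they switch completely, one after the other, the payoff goes $1\to2\to1$. The first move is so large that it destroys the reason for the second.

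However, $W$ remains a taxi's better action as long as its partner plays $W$ with probability below $1/2$. So let each in turn shift only probability $1/4$ to $W$. Now both moves help, and the payoff goes $1\to 5/4\to 11/8$. The middle profile is asymmetric, but the last one is symmetric. Any smaller shift also works, so $(H,H)$ is not a symmetric local optimum. The general proof is the same argument.

## 3 Preliminaries: Payoffs and Symmetries

### 3.1 Common-payoff Games

There are $n$ players, finite action sets $A_1,\dots,A_n$, and one payoff function $u:A_1\times\dots\times A_n\to\mathbb R$. Player $j$'s strategies form the set $S_j$ of probability distributions on $A_j$. A profile $x=(x_1,\dots,x_n)$ has expected payoff

$$EU(x)=\sum_{a}u(a)\prod_{j=1}^n x_j(a_j).$$

This function is continuous, and it is linear in each $x_j$.

For $b\in S_j$, we write $(b,x_{-j})$ for $x$ with player $j$'s strategy replaced by $b$. A profile $s$ is a *Nash equilibrium* if $EU(b,s_{-j})\le EU(s)$ for all $j$ and all $b\in S_j$. Two profiles are *within* $\epsilon$ of each other if no action's probability differs between them by more than $\epsilon$.

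### 3.2 Symmetry in Games and Profiles

For a permutation $\rho$ of the players, write $x^\rho=(x_{\rho(1)},\dots,x_{\rho(n)})$.

**Definition 1.** A permutation $\rho$ is a *symmetry* if $A_{\rho(j)}=A_j$ for every $j$ and $EU(x^\rho)=EU(x)$ for every profile $x$. Given a set $\mathcal P$ of symmetries, a profile $s$ is *$\mathcal P$-invariant* if $s^\rho=s$ for every $\rho\in\mathcal P$.

Emmons et al. require invariance under all compositions of members of $\mathcal P$. That is the same condition, since a profile fixed by two permutations is fixed by their composition.

## 4 Taking Turns Improves Any Symmetric Non-equilibrium

**Definition 2.** A $\mathcal P$-invariant profile $s$ is *locally optimal* if there is an $\epsilon>0$ such that $EU(s')\le EU(s)$ for every $\mathcal P$-invariant profile $s'$ within $\epsilon$ of $s$.

**Theorem 3** (Emmons et al., 2022). *For every finite common-payoff game and every set $\mathcal P$ of its symmetries, each locally optimal $\mathcal P$-invariant profile is a Nash equilibrium.*

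*Proof.* Let $s$ be $\mathcal P$-invariant, and suppose some player gains by switching to a strategy $b$. Collect all the players who do:

$$C=\{\,j : b\in S_j \text{ and } EU(b,s_{-j})>EU(s)\,\}\neq\emptyset .$$

For $t\in(0,1]$, let the members of $C$, one after another, replace $s_j$ by $(1-t)s_j+tb$. Call the final profile $s'$. Every profile along the way, including $s'$, is within $t$ of $s$.

*The payoff rises.* For all small enough $t$, continuity gives $EU(b,x_{-j})>EU(x)$ for every $j\in C$ and every $x$ within $t$ of $s$. So when $j$'s turn comes at a profile $x$, the move raises the payoff from $EU(x)$ to $(1-t)EU(x)+t\,EU(b,x_{-j})$. Hence $EU(s')>EU(s)$.

*Symmetry is restored.* Let $\rho\in\mathcal P$. Whenever $b\in S_j=S_{\rho(j)}$, invariance of $s$ gives $(b,s_{-\rho(j)})^\rho=(b,s_{-j})$, so $j$ and $\rho(j)$ get the same payoff from switching to $b$. Thus any players $j$ and $\rho(j)$, who start with the same strategy, either both move or both stay. Hence $s'$ is $\mathcal P$-invariant.

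Since $t$ can be arbitrarily small, $s$ is not locally optimal. ∎

### 4.1 Extending the Proof to Renamed Actions

Emmons et al. conjectured that their results extend to symmetries that rename actions. For Theorem 3, this case is covered by the KKT analysis of Tewolde et al. (2025). Taking turns covers it too.

Treat the action sets as disjoint, so that a strategy profile is a function on $A_1\cup\dots\cup A_n$. Following Nash (1951), a *renaming symmetry* is a permutation $\phi$ of this union that maps each $A_j$ onto some $A_{\pi(j)}$ and preserves the payoff of every action profile. A profile $s$ is invariant under $\phi$ if $s\circ\phi=s$.

**Proposition 4.** *Theorem 3 holds for every set $\mathcal P$ of renaming symmetries.*

The one change is that each player moves toward the uniform distribution on its own profitable actions. Appendix A has the details.

## 5 In What Sense is the Proof Simpler?

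The shortest alternative we know is the derivative argument cited in Section 1, which condenses as follows. Fix a player $i$ and a strategy $b\in S_i$. Let $O$ be the orbit of $i$ under the group generated by $\mathcal P$. Form $s(t)$ by moving every member of $O$ a fraction $t$ toward $b$, and check that $s(t)$ is invariant. If $s$ is locally optimal, then

$$0\;\ge\;\frac{d}{dt}EU(s(t))\Big|_{t=0}\;=\;\sum_{j\in O}\big[EU(b,s_{-j})-EU(s)\big]\;=\;|O|\,\big[EU(b,s_{-i})-EU(s)\big].$$

This is also short on the page, and it needs the same symmetry identity as our proof. The saving lies in what else must be known and computed. The display uses the first-order condition at a boundary maximum, the multivariable chain rule, an evaluation of each player's directional derivative, and a sum over an orbit. Our proof replaces these with two facts: a strict inequality survives a small perturbation, and averaging a number with a larger one increases it. It never asks how much a move gains.

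Nor is our proof the derivative argument in other words. It uses linearity only to see that going part of the way toward a better strategy is an improvement. For a common payoff $U$, this property is known as *semistrict quasiconcavity* in each player's strategy:

$$U(b,x_{-j})>U(x)\quad\Longrightarrow\quad U\big((1-t)x_j+tb,\;x_{-j}\big)>U(x)\ \text{ for all } t\in(0,1]. \tag{$*$}$$

**Proposition 5.** *Let $S_1,\dots,S_n$ be convex subsets of a normed space, and let $U:S_1\times\dots\times S_n\to\mathbb R$ be continuous and satisfy $(*)$. Read the earlier definitions with $U$ for $EU$, with $S_{\rho(j)}=S_j$ for $A_{\rho(j)}=A_j$, and with distance $\max_j\|x_j-s_j\|$. Then every locally optimal $\mathcal P$-invariant profile is a Nash equilibrium.*

The proof is the same (Appendix B). In this class, by contrast, both main steps of the derivative argument fail.

**Example 6.** Take two players with strategies in $[-1,1]$, and let $\mathcal P$ contain the swap.

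- The payoff $U(x,y)=\min(x,y)$ is concave, so it satisfies $(*)$. At the origin, its right derivative along the diagonal is $1$, while each player's own right derivative is $0$. So the joint effect need not be the sum of the unilateral effects.
- The payoff $U(x,y)=x^3+y^3$ is strictly increasing in each variable, so it satisfies $(*)$. Its gradient vanishes at the origin, which is not a Nash equilibrium. So the first-order condition need not imply equilibrium.

## 6 Conclusion

A profitable deviation stays profitable while teammates move slightly. All the players who would gain from it can therefore step toward it in turn, and they arrive at a nearby symmetric profile with a higher payoff. This proves the theorem of Emmons et al., and it shows that the theorem depends only on symmetry, continuity, and the ordinal property $(*)$.

## A Proof of Proposition 4

Let $s$ be $\mathcal P$-invariant but not a Nash equilibrium. Define

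$$B_j=\{a\in A_j: EU(a,s_{-j})>EU(s)\},\qquad C=\{j:B_j\ne\emptyset\}.$$

For $j\in C$, let $b_j$ be uniform on $B_j$. By linearity, $C$ is nonempty and $EU(b_j,s_{-j})>EU(s)$ for each $j\in C$.

Let the members of $C$ in turn replace $s_j$ by $(1-t)s_j+tb_j$, ending at $s'$. All profiles visited are within $t$ of $s$. For small $t$, continuity gives $EU(b_j,x_{-j})>EU(x)$ for every $j\in C$ at each such profile $x$. So every move raises the payoff, and $EU(s')>EU(s)$.

Now let $\phi\in\mathcal P$. Reindexing the sum that defines $EU$ gives $EU(x\circ\phi)=EU(x)$ for every $x$. For $a\in A_j$, invariance of $s$ gives $(\phi(a),s_{-\pi(j)})\circ\phi=(a,s_{-j})$. So $\phi$ maps $B_j$ onto $B_{\pi(j)}$. Therefore $j\in C$ exactly when $\pi(j)\in C$, and in that case $b_{\pi(j)}(\phi(a))=b_j(a)$ for all $a\in A_j$. Hence $s'\circ\phi=s'$. Since $t$ can be arbitrarily small, $s$ is not locally optimal. ∎

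## B Proof of Proposition 5

Let $s$ be $\mathcal P$-invariant but not a Nash equilibrium. Define $b$, $C$, and $s'$ as in the proof of Theorem 3, with $U$ for $EU$. By convexity, every move is to a valid strategy. Every profile visited is within $t\max_{j\in C}\|b-s_j\|$ of $s$.

For small $t$, continuity gives $U(b,x_{-j})>U(x)$ for every $j\in C$ at each such profile $x$. When $j$'s turn comes we have $x_j=s_j$, so $(*)$ says that the move raises $U$. Hence $U(s')>U(s)$. The argument that $s'$ is $\mathcal P$-invariant is unchanged. Since $t$ can be arbitrarily small, $s$ is not locally optimal. ∎
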